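\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}

\title{The Schwarzschild-Tangherlini metric from scattering amplitudes\\ to all orders in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sum the classical part of the amplitude for graviton emission by a massive scalar to all loop orders, in every space-time dimension $D\geq4$. In the de Donder gauge all loop coefficients follow from one scalar recursion, and in the harmonic gauge we give them in closed form. In four and five dimensions we prove that one non-minimal coupling, with at most a simple pole, makes the metric finite to all orders. For $D\geq6$ the metric is finite, but the de Donder stress-tensor requires infinitely many couplings. The post-Minkowskian series converges at large distance in every dimension. For $D\geq6$ it fails to reach the horizon in both gauges. In the harmonic gauge we determine its exact radius of convergence, and show that it covers only a region where $g_{00}>3-2\sqrt2$.
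\end{abstract}

\section{Introduction}

The field of a point mass is the simplest test of whether perturbation theory around flat space can reconstruct a curved space-time. Each order in Newton's constant $G_N$ is a sum of Feynman graphs. One would like to know this sum at every order, how it is renormalised, and where the resulting series converges.

Duff obtained the Schwarzschild metric to order $G_N^2$ from tree graphs~\cite{Duff}. These graphs were later understood as the classical limit of loop amplitudes~\cite{BDH,BDFPV}. The order $G_N^3$ in four dimensions was treated in~\cite{GR}, and the order $G_N^2$ in general dimension in~\cite{CDRT,Jakobsen}. Mougiakakos and Vanhove~\cite{MV20} reached three loops, or order $G_N^4$, in general dimension in the de Donder gauge. They renormalised their result with non-minimal couplings, and matched it to the Schwarzschild-Tangherlini metric~\cite{Tangherlini} in four, five and six dimensions.

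All-order results have since been obtained in four dimensions in the harmonic gauge. Damgaard and Lee~\cite{DL} and Mougiakakos and Vanhove~\cite{MV24} derived the Schwarzschild metric, whose series converges down to the horizon. The Reissner-Nordstr\"om metric was derived in~\cite{CL}, and the Kerr metric in~\cite{DLLR,SV,XHC}. For general dimension, ref.~\cite{MV24} gives a recursion for eight form factors, and leaves open its solution and its all-order matching to the Tangherlini metric. In the de Donder gauge we know of no amplitude result beyond the three loops of~\cite{MV20}.

In this work we treat all loop orders in all dimensions $D=d+1\geq4$, in both gauges. We obtain the following results.
\begin{enumerate}
\item The sum of all graphs is the Tangherlini metric. In the de Donder gauge every loop coefficient is given by the scalar recursion~\eqref{e:rec}. In the harmonic gauge the graviton form factors of~\cite{MV24} are given, for every loop order and dimension, by the finite sums~\eqref{e:At}--\eqref{e:chi}. The closed form of the metric extends to a charged source.
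\item In four and five dimensions, the counter-term found at low order in~\cite{GR,Jakobsen,MV20} renormalises the metric to all orders, and its pole receives no corrections. For $D\geq6$ the de Donder stress-tensor needs infinitely many counter-terms, as was expected in~\cite{MV20}.
\item In every dimension the renormalised series, logarithms included, converges at large distance.
\item For $D\geq6$ the series stops converging strictly outside the horizon, in both gauges. In the harmonic gauge the exact radius of convergence is~\eqref{e:vstar}.
\end{enumerate}

Some ingredients are known. The reduction to iterated bubble integrals appears in~\cite{DL,MV24}. Identifying the sum of graphs with an exact solution by uniqueness was proposed in~\cite{Jakobsen} and carried out for Kerr in~\cite{SV}. The linear equation for the harmonic radius of the Tangherlini metric, and the absence of logarithms in it for $D\geq6$, are in~\cite{CCL}. That radius is also discussed in~\cite[app.~B]{SV}, and we claim no novelty for the equation or for its hypergeometric solution. The amplitudes are coefficients of the inverse function, and our harmonic gauge results come from a form of the solution that makes the inversion explicit. That logarithms should occur only in four and five dimensions was anticipated in~\cite{Jakobsen}.

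Section~\ref{s:amp} reduces the sum of all graphs to one differential equation, which we solve in section~\ref{s:metric}. Section~\ref{s:ren} treats renormalisation and convergence at large distance. Section~\ref{s:conv} studies the domain of convergence for $D\geq6$, and section~\ref{s:disc} discusses the results. Appendix~\ref{a:ineq} proves the inequalities needed in the de Donder gauge.

\section{The Schwarzschild-Tangherlini metric from graviton emission}\label{s:amp}

We consider a scalar field of mass $m$ minimally coupled to Einstein gravity, with signature $(+,-,\dots,-)$. Throughout we set
\begin{equation}
n=d-2,\quad b=\frac1n,\quad
\rho=\frac{\Gamma(n/2)}{\pi^{n/2}}\frac{G_Nm}{r^{n}},\quad
w=\frac{\mu}{r^n}=\frac{4n}{n+1}\,\rho,\quad v=\frac w2 ,
\end{equation}
where $r=|\vec x|$. The coefficient of $w^k$ in a series $F$ is written $[w^k]F$. The order $k$ corresponds to $l=k-1$ loops. With $\hat x=\vec x/r$, the static metric is
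\begin{equation}\label{e:ansatz}
ds^2=h_0\,dt^2-h_1\,d\vec x^{\,2}-h_2\,(\hat x\cdot d\vec x)^2 .
\end{equation}

\subsection{The classical contribution of the amplitude}

The classical part of the $l$-loop vertex function is the sum of tree graphs that join the emitted graviton to $l+1$ static sources, with spatial momenta integrated in dimensional regularisation~\cite{BDFPV}, \cite[sec.~2.1]{MV20}. We take this established rule as our starting point, with two sets of Feynman rules.
\begin{itemize}
\item In the \emph{de Donder gauge} of~\cite{MV20}, the field is $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ and the gauge function is $\partial^\mu h_{\mu\nu}-\frac12\partial_\nu h^\mu{}_\mu$.
\item In the \emph{harmonic gauge} of~\cite{DL,MV24}, the field is $\fg^{\mu\nu}-\eta^{\mu\nu}$, with $\fg^{\mu\nu}=\sqrt{|g|}\,g^{\mu\nu}$, and the gauge function is $\partial_\mu\fg^{\mu\nu}$. Eliminating the auxiliary field of~\cite{MV24} does not change the sum of tree graphs.
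\end{itemize}
In both cases the gauge-fixing term is the square of the gauge function. The two gauges agree at linear order.

The counter-terms $\delta^{(j)}S$ of~\cite[sec.~4]{MV20} are linear in the Ricci tensor and have $2j-2$ further derivatives. Inserted at tree level, they add $(\vec q^{\,2})^j$ times an arbitrary combination of $\delta^0_\mu\delta^0_\nu$ and $q_\mu q_\nu/q^2-\eta_{\mu\nu}$ to the stress-tensor. The field they produce is polynomial in $\vec q$, with one exception, which is the coupling to the Ricci scalar
\begin{equation}
\alpha^{(1)}(G_Nm)^{2/n}\int d^{d+1}x\sqrt{|g|}\;\mathcal R\,\partial_\mu\phi\,\partial^\mu\phi .
\end{equation}
A polynomial field gives a scaleless integral when inserted in a loop. Thus only $m$ and $\alpha^{(1)}$ affect the metric at $r>0$. Their linear fields are~\cite[secs.~3.1 and 4.1.1]{MV20}
\begin{equation}\label{e:linear}
h_0=1-w,\qquad h_1=1+\frac wn+2y,\qquad h_2=-2d\,y,
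\end{equation}
where
\begin{equation}\label{e:c}
y=\frac{c}{r^d},\qquad c=\frac{8\,\Gamma(d/2)}{\pi^{n/2}}\,\alpha^{(1)}(G_Nm)^{d/n}.
\end{equation}

\subsection{The master integrals at all loop orders}\label{s:master}

In dimensional regularisation
\begin{equation}\label{e:FT}
\int d^dx\,\frac{e^{-i\vec q\cdot\vec x}}{r^{\lambda}}
=2^{d-\lambda}\pi^{d/2}\,\frac{\Gamma\big(\frac{d-\lambda}2\big)}{\Gamma\big(\frac\lambda2\big)}\,|\vec q\,|^{\lambda-d}.
\end{equation}
The one-loop bubble formula states that the convolution of two such transforms, with exponents $\lambda_1$ and $\lambda_2$, is the transform with exponent $\lambda_1+\lambda_2$. Tensor integrals follow by differentiation. Each vertex therefore acts in position space by differentiating and multiplying lower-order fields. A vertex with several gravitons on the same source evaluates a lower-order field at $\vec x=0$, which is scaleless and vanishes.

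Cutting each graph at the vertex next to the emitted graviton, we find that the sum of graphs $h$ obeys the gauge-fixed field equation
\begin{equation}\label{e:eom}
\nabla^2h=\mathcal V[h],\qquad r>0 .
\end{equation}
Here $\mathcal V$ is at least quadratic, has two derivatives, and has coefficients rational in $d$.

Suppose that the lower orders are monomials in $w$ and $y$ times combinations of $\delta^0_\mu\delta^0_\nu$, $\delta_{ij}$ and $\hat x_i\hat x_j$. Then the term of order $w^ky^j$ in $r^2\mathcal V$ has the same form and scales as $r^{-\lambda}$, with $\lambda=kn+jd$. On such terms
\begin{equation}
r^2\nabla^2r^{-\lambda}=\lambda(\lambda-n)\,r^{-\lambda},\qquad
r^2\nabla^2\frac{\hat x_i\hat x_j-\delta_{ij}/d}{r^{\lambda}}
=(\lambda+2)(\lambda-d)\,\frac{\hat x_i\hat x_j-\delta_{ij}/d}{r^{\lambda}} .
\end{equation}
For $k+j\geq2$ both eigenvalues are non-zero polynomials in $d$, and the propagator divides by them. By induction, \emph{the sum of graphs is the unique formal series in $w$ and $y$, with tensor coefficients rational in $d$, that solves~\eqref{e:eom} and starts with~\eqref{e:linear}.}

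At $c=0$ the $l$-loop field scales as $r^{-(l+1)n}$. By~\eqref{e:FT} the $l$-loop amplitude is then proportional to the massless sunset integral of~\cite{MV20},
\begin{equation}\label{e:J}
J_{(l)}(\vec q^{\,2})=\frac{(\vec q^{\,2})^{ln/2}}{(4\pi)^{ld/2}}\,
\frac{\Gamma\big(1-\frac{ln}2\big)\,\Gamma\big(\frac n2\big)^{l+1}}{\Gamma\big(\frac{(l+1)n}2\big)} .
\end{equation}

\subsection{The sum of all graphs}\label{s:sum}

Write the areal radius of the Tangherlini metric as $R=rf$, and define
\begin{equation}
\cD=-r\partial_r=n\,w\partial_w+d\,y\partial_y,\quad
z=\frac{\mu}{R^n}=\frac{w}{f^{n}},\quad A=1-z,\quad p=\frac{dR}{dr}=f-\cD f .
\end{equation}
The metric takes the form~\eqref{e:ansatz} with
\begin{equation}\label{e:hf}
h_0=A,\qquad h_1=f^2,\qquad h_1+h_2=p^2/A .
\end{equation}
The de Donder condition is $2(n+1)h_2=r\partial_r(h_0+nh_1-h_2)$. Inserting~\eqref{e:hf} and dividing by $2rp/A$ gives
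\begin{equation}
\frac{d^2R}{dr^2}+\frac{n+1}{r}\,p-(n+1)\frac{AR}{r^2}=\frac{nz}{2R}\Big(A+\frac{p^2}A\Big).
\end{equation}
The harmonic condition $\Box_gx^i=0$ is~\cite{CCL}
\begin{equation}\label{e:harm}
\frac{d}{dR}\Big(R^{n+1}A\,\frac{dr}{dR}\Big)=(n+1)R^{n-1}r .
\end{equation}
Using $r\,d^2R/dr^2=\cD^2f-\cD f$, both conditions become
\begin{equation}\label{e:ode}
\cD(\cD-d)f=\cN(w,f,\cD f),
\end{equation}
with
\begin{align}
\cN_{\rm dD}&=z\Big[\frac{n}{2f}\Big(A+\frac{p^2}{A}\Big)-(n+1)f\Big],\label{e:NdD}\\
\cN_{\rm harm}&=(n+1)(p-f)\Big(1-\frac{p^2}{Af^2}\Big)-\frac{zp^2}{Af}.
\end{align}
In both gauges $\cN$ is analytic near $(w,f,\cD f)=(0,1,0)$, and $\cN+w$ vanishes there to second order.

On $w^ky^j$ the left side of~\eqref{e:ode} has the eigenvalue $\lambda(\lambda-d)$. This vanishes identically in $d$ only for the monomials $1$ and $y$. Hence~\eqref{e:ode} has a unique formal solution
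\begin{equation}\label{e:fseries}
f=1+\frac w{2n}+y+\cdots ,
\end{equation}
and its coefficients are rational in $d$.

The metric~\eqref{e:hf} built from this series is Ricci flat. For non-integer $d$ this follows because the reduced Einstein equations are rational in $d$ and hold for every integer $d\geq3$. Its gauge function vanishes, so the variation of the gauge-fixing term vanishes as well, and the metric solves~\eqref{e:eom}. Its linear terms are~\eqref{e:linear}. The uniqueness established in section~\ref{s:master} now shows that \emph{in both gauges, and to all orders in $G_N$ and $\alpha^{(1)}$, the sum of graphs is the Tangherlini metric~\eqref{e:hf} with $f$ given by~\eqref{e:ode} and~\eqref{e:fseries}.}

\section{The metric perturbation at all loop orders}\label{s:metric}

In this section $c=0$ and $d$ is generic. We write $f=1+\sum_{k\geq1}f_kw^k$ and $h_{i,k}=[w^k]h_i$.

\subsection{The de Donder gauge}

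Equation~\eqref{e:ode} is the recursion
\begin{equation}\label{e:rec}
f_k=\frac{[w^k]\,\cN_{\rm dD}}{kn\,\big((k-1)n-2\big)} ,
\end{equation}
whose right side involves only $f_1,\dots,f_{k-1}$. The first terms are
\begin{align}
f_1&=\frac1{2n},\qquad f_2=-\frac{n^2+1}{4n^2(n-2)},\qquad
f_3=\frac{7n^4-n^3-2n^2-4n+2}{48n^3(n-1)(n-2)},\nonumber\\
f_4&=-\frac{39n^6-7n^5-23n^4-5n^3+10n^2-8n+2}{192n^4(n-1)(n-2)(3n-2)} .\label{e:fk}
\end{align}
Through~\eqref{e:hf} they give
\begin{align}
h_0&=1-w+\frac{w^2}2-\frac{3n-1}{8(n-2)}\,w^3+\frac{14n^3-n^2-7n-4}{48n(n-1)(n-2)}\,w^4\nonumber\\
&\quad-\frac{237n^6-369n^5-277n^4+281n^3+200n^2-72n-32}{384n^2(n-1)(n-2)^2(3n-2)}\,w^5+O(w^6),\label{e:h0}\\
h_2&=\frac{3n+4}{4(n-2)}\,w^2-\frac{2n^3-n^2-3n+4}{8n(n-1)(n-2)}\,w^3+O(w^4).\label{e:h2}
\end{align}
Up to order $w^4$, the series for $h_0$ and $h_1=f^2$ agree for general $d$ with the Feynman graph computation of~\cite[sec.~3]{MV20}. The $w^5$ term of~\eqref{e:h0} is the four-loop contribution.

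The gauge condition makes the stress-tensor transverse, so at every loop order it has the form used in~\cite{MV20},
\begin{equation}\label{e:T}
\langle T^{(l)}_{\mu\nu}\rangle=(\pi G_Nm)^l\,m\Big(c_1^{(l)}\delta^0_\mu\delta^0_\nu+c_2^{(l)}\Big(\frac{q_\mu q_\nu}{q^2}-\eta_{\mu\nu}\Big)\Big)J_{(l)}(\vec q^{\,2}).
\end{equation}
The Fourier transform of~\cite[sec.~3]{MV20} expresses $h_{0,l+1}$, $h_{1,l+1}$ and $h_{2,l+1}$ linearly in $c^{(l)}_1$ and $c_2^{(l)}$. Inverting it gives
\begin{equation}\label{e:ci}
c_2^{(l)}=\Big(\frac{16n}{n+1}\Big)^{l}\frac{(2-ln)\,h_{2,l+1}}{(n+1)(l+1)},\qquad
c_1^{(l)}=-\Big(\frac{16n}{n+1}\Big)^{l}h_{0,l+1}-\frac{c_2^{(l)}}n .
\end{equation}
Equations~\eqref{e:rec}, \eqref{e:hf} and~\eqref{e:ci} determine every classical loop amplitude, with no vertices and no integral reduction.

\subsection{The harmonic gauge}\label{s:harm}

Set $u=R^n$ and $\Delta=u^2A$. Then
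\begin{equation}\label{e:Delta}
\Delta=(u-M)^2-\kappa^2,\qquad M=\kappa=\mu/2 ,
\end{equation}
and~\eqref{e:harm} reads $\partial_u(\Delta\,\partial_ur)=b(b+1)\,r$. In terms of $\vartheta=\Delta\partial_\Delta$ and $s=-\kappa^2/\Delta$ this is
\begin{equation}\label{e:hyp}
\big(4\vartheta^2+2\vartheta-b(b+1)\big)\,r=4s\,\vartheta^2r .
\end{equation}
The ansatz $r=\Delta^{b/2}\Phi(s)$, with $\Phi=\sum_i\Phi_is^i$ and $\Phi_0=1$, gives $2i(2i-1-2b)\Phi_i=(2i-2-b)^2\Phi_{i-1}$. Therefore
\begin{equation}\label{e:Phi}
\Phi(s)={}_2F_1\Big(-\frac b2,-\frac b2;\frac12-b;s\Big),\qquad
\Phi_i=\frac{(-b/2)_i^2}{i!\,(1/2-b)_i}.
\end{equation}
This solution makes $f$ a power series in $w$, so it is the one selected by the graphs. We also define
\begin{equation}
\Psi(s)=\Phi(s)-2ns\,\Phi'(s).
\end{equation}

Introduce $\varphi$ by $S=\sinh\varphi=\kappa/\sqrt\Delta$, and put $C=\cosh\varphi$. Then $s=-S^2$, $R^n=\kappa e^\varphi/S$ and $r^n=\kappa\Phi^n/S$. The last relation is
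\begin{equation}\label{e:Sv}
S=v\,\Phi(-S^2)^n .
\end{equation}
Differentiation gives $n\,d\log R=-e^{-\varphi}d\varphi/S$ and $n\,d\log r=-C\Psi\,d\varphi/(S\Phi)$. Hence $f=e^{b\varphi}/\Phi$ and $p=e^{(b-1)\varphi}/(C\Psi)$, and the sum of all loops is
\begin{equation}\label{e:hharm}
h_0=e^{-2\varphi},\qquad h_1=\frac{e^{2b\varphi}}{\Phi^2},\qquad h_1+h_2=\frac{e^{2b\varphi}}{C^2\Psi^2}.
\end{equation}
Write $\fg^{00}=\fg_t$ and $\fg^{ij}=-\fg_\perp(\delta_{ij}-\hat x_i\hat x_j)-\fg_r\hat x_i\hat x_j$. Since $\sqrt{|g|}=pf^{n+1}$,
\begin{equation}\label{e:goth}
\fg_t=\frac{e^{2(1+b)\varphi}}{C\Psi\,\Phi^{n+1}},\qquad
\fg_\perp=\frac{1}{C\Psi\,\Phi^{n-1}},\qquad
\fg_r=\frac{C\Psi}{\Phi^{n+1}} .
\end{equation}
In four dimensions $\Phi=C$, $\Psi=1/C$ and $v=\tanh\varphi$. We recover the result of~\cite{DL,MV24}, namely $\fg_t=(1+v)^3/(1-v)$, $\fg_\perp=1$ and $\fg_r=1-v^2$.

\subsection{The form factors in closed form}

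The Lagrange inversion formula~\cite{FS}, applied to~\eqref{e:Sv}, gives for any series $\Theta$
\begin{equation}
[v^k]\,\Theta(S(v))=[S^k]\,\Theta(S)\,\Phi^{nk-1}\Psi .
\end{equation}
The factor $\Psi$ cancels the one in $\fg_t$ and $\fg_\perp$, leaving
\begin{equation}
[v^k]\,\fg_t=[S^k]\,\frac{e^{2(1+b)\varphi}}{C}\,\Phi^{ln-2},\qquad
[v^k]\,\fg_\perp=[S^k]\,\frac{\Phi^{ln}}{C}.
\end{equation}
Changing the variable to $e^{2\varphi}$ in the residue of $e^{a\varphi}d\varphi/S^{i+1}$ shows that
$[S^i]\,e^{a\varphi}/C=2^i\binom{(a+i-1)/2}{i}$. The multinomial theorem gives
\begin{equation}
P_j(\nu):=[s^j]\,\Phi^\nu=\sum_{m_1+2m_2+\dots=j}\nu(\nu-1)\cdots(\nu-|m|+1)\prod_{i\geq1}\frac{\Phi_i^{m_i}}{m_i!},
\end{equation}
where $|m|=\sum_im_i$. We obtain
\begin{align}
[v^k]\,\fg_t&=\sum_{j=0}^{\lfloor k/2\rfloor}(-1)^j\,2^{k-2j}\binom{b+\frac{k+1}2-j}{k-2j}P_j(ln-2),\label{e:At}\\
[v^k]\,\fg_\perp&=\sum_{j=0}^{k/2}(-1)^j\binom{-1/2}{k/2-j}P_j(ln)\qquad(k\text{ even}),
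\end{align}
and $[v^k]\fg_\perp=0$ for odd $k$.

The graviton form factors of~\cite[eq.~(41)]{MV24} are normalised by $[\rho^k]\fg_t=\chi_1^{(k)}-\chi_2^{(k)}$ and $[\rho^k]\fg_\perp=-\chi_2^{(k)}(ln-1)/(ln-2)$, with $\chi_3^{(k)}=-\chi_2^{(k)}$. At every loop order $l=k-1$ they are therefore
\begin{equation}\label{e:chi}
\chi_2^{(k)}=-\Big(\frac{2n}{n+1}\Big)^k\frac{ln-2}{ln-1}\,[v^k]\fg_\perp,\qquad
\chi_1^{(k)}=\chi_2^{(k)}+\Big(\frac{2n}{n+1}\Big)^k[v^k]\fg_t ,
\end{equation}
as identities between rational functions of $d$. In particular $\chi_2^{(k)}$ vanishes at every even loop order. For $k=2$, using $\Phi_1=1/(2n(n-2))$, we find
\begin{equation}
\chi_1^{(2)}=8-\frac{2n}{(n+1)^2},\qquad \chi_2^{(2)}=\frac{2n^2}{(n+1)^2},
\end{equation}
in agreement with the one-loop computation of~\cite[eq.~(31)]{MV24}.

\subsection{The charged source}

Low orders of the Reissner-Nordstr\"om-Tangherlini solution were derived from amplitudes in~\cite{DFGR}. The argument of section~\ref{s:amp} applies to Einstein-Maxwell theory with a static charged source. The Coulomb field scales as $r^{-n}$, the Laplacian acts on a term $r^{-kn}$ of the electrostatic potential with eigenvalue $k(k-1)n^2$, and a static potential obeys the Lorenz gauge condition identically.

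The exact solution has $A=1-2M/R^n+Q^2/R^{2n}$, where $Q$ is proportional to the charge, and a potential proportional to $R^{-n}$. Equations~\eqref{e:harm} and~\eqref{e:Delta}--\eqref{e:Phi} hold with $\kappa^2=M^2-Q^2$. Since $R^n=M+\sqrt{\Delta(1-s)}$, the sum of all graphs in the harmonic gauge is~\eqref{e:hf} with
\begin{equation}
f^n=\frac{M}{r^n}+\frac{\sqrt{1-s}}{\Phi(s)^{n}},\qquad
s=\frac{Q^2-M^2}{r^{2n}}\,\Phi(s)^{2n}.
\end{equation}
For $n=1$ this reduces to $f=1+M/r$, the result of~\cite{CL}. We consider only neutral sources from now on.

\section{Non-minimal couplings and the renormalised metric to all orders}\label{s:ren}

At $c=0$, the eigenvalue $kn((k-1)n-2)$ vanishes for integer $d\geq3$ only at
\begin{equation}
(d_0,k_0)=(3,3)\qquad\text{and}\qquad(d_0,k_0)=(4,2).
\end{equation}
The metric is therefore finite to all orders for $d\geq5$. For $d=3,4$ the pole at order $k_0$ is fed back into the recursion, and produces multiple poles such as the one in~\eqref{e:h0}.

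\subsection{The renormalised metric in four and five dimensions}\label{s:ren45}

Let $\epsilon=k_0n-d=(k_0-1)(d-d_0)$. The $f_k$ with $k<k_0$ are regular at $d_0$, and $f_{k_0}=\gamma/\epsilon+O(1)$. From~\eqref{e:fk} and $f=e^{b\varphi}/\Phi$ the constant $\gamma$ is
\begin{equation}\label{e:gamma}
\begin{array}{c|cc}
 & d_0=3& d_0=4\\ \hline
\text{de Donder}&-1/12&-5/16\\
\text{harmonic}&0&1/16
\end{array}
\end{equation}
We choose
\begin{equation}\label{e:cR}
c=c_R-\frac\gamma\epsilon\,\mu^{k_0}L^{-\epsilon},
\end{equation}
where $c_R$ is finite and $L$ is an arbitrary length. We now show that \emph{with this choice the metric is finite at $d=d_0$ to all orders, and its series converges for large $r$.}

The idea is to trade $y$ for
\begin{equation}
Y=y+\frac\gamma\epsilon\,w^{k_0}=\frac{c_R}{r^d}+\gamma\,w^{k_0}\,\frac{1-(r/L)^\epsilon}{\epsilon},
\end{equation}
which has a finite limit. Such a variable is known as a compensator in the theory of resonant vector fields~\cite{Roussarie}. Give $w$ weight $1$, and $y$ and $Y$ weight $k_0$. Since $\cD Y=d\,Y+\gamma w^{k_0}$, on polynomials in $(w,Y)$ of weight $N$ we have
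\begin{equation}\label{e:DN}
\cD=nN-\epsilon\,Y\partial_Y+\gamma\,w^{k_0}\partial_Y .
\end{equation}
This operator has no pole. The terms of $f$ of weight at most $k_0$ are regular too:
\begin{equation}
f_{\leq}=1+\sum_{k<k_0}f_kw^k+\Big(f_{k_0}-\frac\gamma\epsilon\Big)w^{k_0}+Y .
\end{equation}

To control the remaining terms we use the Banach algebra of series with norm
\begin{equation}
\Big\|\sum a_{kj}w^kY^j\Big\|=\sum|a_{kj}|\,\delta^{\,k+k_0j}.
\end{equation}
At weight $N>k_0$, eq.~\eqref{e:DN} gives
\begin{equation}
\|\cD-nN\|\leq(|\epsilon|+|\gamma|)\frac N{k_0},\qquad
|nN-d|=|n(N-k_0)+\epsilon|\geq\frac{|n|N}{k_0+1}-|\epsilon| .
\end{equation}
All four entries of~\eqref{e:gamma} satisfy $|\gamma|/k_0<(d_0-2)/(k_0+1)$. By the Neumann series, $\cD$ and $\cD-d$ are then invertible on series of weight greater than $k_0$, for complex $d$ near $d_0$. Their inverses are holomorphic in $d$ and bounded uniformly in $d$ and $\delta$.

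Write $f=f_\leq+\cD^{-1}\xi$, and let $\Pi$ project on weights greater than $k_0$. Equation~\eqref{e:ode} becomes
\begin{equation}\label{e:fixed}
\xi=(\cD-d)^{-1}\,\Pi\,\cN\big(w,\;f_\leq+\cD^{-1}\xi,\;\cD f_\leq+\xi\big).
\end{equation}
On the ball $\|\xi\|\leq\delta$, the arguments of $\cN$ differ from $(0,1,0)$ by $O(\delta)$. Recall that $\cN+w$ vanishes to second order, and note that $\Pi w=0$. The right side of~\eqref{e:fixed} thus has norm $O(\delta^2)$ and Lipschitz constant $O(\delta)$. For small $\delta$ it is a contraction of the ball, uniformly in $d$.

The fixed point is a uniform limit of iterates that are holomorphic in $d$, so it is holomorphic at $d_0$. For generic $d$ it coincides with~\eqref{e:fseries}, by uniqueness. Hence $f$, $\cD f$ and the metric are convergent power series in $w$ and $Y$ with coefficients regular at $d_0$, where
\begin{equation}\label{e:Ylim}
Y=\frac{c_R}{r^{d_0}}-\gamma\,w^{k_0}\log\frac rL .
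\end{equation}
The conditions $|w|\leq\delta$ and $|Y|\leq\delta^{k_0}$ hold for large $r$, which completes the proof.

It follows that the order $G_N^k$ contains at most $\lfloor k/k_0\rfloor$ powers of $\log r$, and that the running $dc_R/d\log L=-\gamma\mu^{k_0}$ is exact. Taking $L=\mu^{1/n}$ and using~\eqref{e:c}, the de Donder counter-terms are
\begin{equation}
\alpha^{(1)}=\frac1{12(d-3)}+O(1),\qquad \alpha^{(1)}=\frac5{18\pi(d-4)}+O(1).
\end{equation}
These are the values that~\cite{MV20} found at two loops and at one loop respectively, and verified through three loops. They hold to all orders.

For $d\geq5$ and $c=0$, the same contraction argument applies with $Y$ omitted and $k_0$ replaced by $1$, because $nN-d\geq1$ for $N\geq2$. The series therefore converges at large $r$ in every dimension and in both gauges.

\subsection{The five-dimensional metric in closed form}

In the harmonic gauge the coupling $c$ can be kept exactly. The second solution of~\eqref{e:hyp} follows from $b\to-1-b$, and the combination with the linear terms~\eqref{e:fseries} is
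\begin{equation}
r=\Delta^{b/2}\Big[\Phi(s)-c\,\Delta^{-\frac12-b}\,{}_2F_1\Big(\frac{1+b}2,\frac{1+b}2;\frac32+b;s\Big)\Big].
\end{equation}
Put $b=\frac12-\eta$ and $\tilde c=-c\,\kappa^{2\eta-2}$. The bracket equals
\begin{equation}
1+\sum_{j\geq0}s^{j+1}\bigg[\Phi_1\,\frac{(\frac34+\frac\eta2)_j^2}{(1+\eta)_j\,(2)_j}
-\tilde c\,(-s)^{-\eta}\,\frac{(\frac34-\frac\eta2)_j^2}{(1)_j\,(2-\eta)_j}\bigg].
\end{equation}
With~\eqref{e:cR}, both $\Phi_1$ and $\tilde c$ equal $1/(16\eta)+O(1)$. The poles cancel, and the limit $\eta\to0$ is
\begin{equation}
\Phi_{\rm ren}(s)=1+\frac1{16}\sum_{j\geq0}\frac{(\frac34)_j^2\,s^{j+1}}{j!\,(j+1)!}
\Big[\log\frac{-s}{s_0}+2\psi\big(j+\tfrac34\big)-\psi(j+1)-\psi(j+2)\Big].
\end{equation}
Here $\psi$ is the digamma function, and the constant $s_0$ parametrises $c_R$. The renormalised five-dimensional metric is given by~\eqref{e:Sv} and~\eqref{e:hharm}, with $n=2$ and $\Phi$ replaced by $\Phi_{\rm ren}$.

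\subsection{The stress-tensor in six and higher dimensions}

Let $d\geq5$, in the de Donder gauge. The coefficients~\eqref{e:ci} are finite, and for $l\geq1$ the integral $J_{(l)}$ has a simple pole exactly when $ln$ is even. The pole of~\eqref{e:T} is then cancelled by the tree-level insertion of $\delta^{(j)}S$ with $2j=ln$. Since $j\geq2$, this does not affect the metric.

The poles of $J_{(l)}$ led the authors of~\cite{MV20} to expect infinitely many counter-terms. One must still exclude that $c^{(l)}_1$ and $c_2^{(l)}$ vanish at these poles, and we now show that \emph{infinitely many of the residues are non-zero.}

Suppose not. Then $h_{0,l+1}=h_{1,l+1}=0$ for all large $l$ with $ln$ even. By~\eqref{e:hf},
\begin{equation}\label{e:alg}
(1-h_0)^2h_1^{\,n}=w^2 .
\end{equation}
If $n$ is even, $h_0$ and $h_1$ are polynomials. Then $h_1=1+w/n+\cdots$ divides $w^2$, which is impossible.

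If $n$ is odd, put $f_\pm(w)=f(\pm w)$ and $z_\pm=\pm wf_\pm^{-n}$. Then $U=z_+-z_-$ and $V=f_+^2-f_-^2$ are odd polynomials of degree at least one. Equation~\eqref{e:alg} at $-w$ gives
\begin{equation}
(w-Uf_+^n)^2(f_+^2-V)^n=w^2f_+^{2n},
\end{equation}
so $f$ is algebraic. Continue $f_+$ and $f_-$ along a path to infinity, where they have Puiseux expansions $f_\pm\sim a_\pm w^{\lambda_\pm}$. By symmetry we may assume $\lambda_+\geq\lambda_-$.

Then $2\lambda_+\geq\deg V\geq1$, and so $z_+\to0$ because $n\geq3$. Thus $z_-=z_+-U$ grows at least linearly, which forces $\lambda_-\leq0$. It follows that $2\lambda_+=\deg V$ is an integer. On the other hand, $z_+\to0$ makes~\eqref{e:NdD} of order $o(f_+)$, while the left side of~\eqref{e:ode} is $n\lambda_+(n\lambda_+-d)f_++o(f_+)$. Hence $2\lambda_+=2d/n=2+4/n$. This is not an integer for odd $n\geq3$, a contradiction.

\section{The domain of convergence in six and higher dimensions}\label{s:conv}

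We take $d\geq5$ and $c=0$. By the radius of convergence of the metric we mean the smallest of those of $h_0$, $h_1$ and $h_2$. The component $h_0=1-\mu/R^n$ is the squared norm of the static Killing vector, so it locates a sphere invariantly. The horizon is at $h_0=0$.

\subsection{The exact radius in the harmonic gauge}

For $0<b<\frac12$ all the coefficients $\Phi_i$ in~\eqref{e:Phi} are positive, and $\Phi_i\sim\text{const}\times i^{-3/2}$. Therefore
\begin{equation}
\Psi(s)=1-\sum_{i\geq1}(2ni-1)\Phi_is^i={}_2F_1\Big(1-\frac b2,-\frac b2;\frac12-b;s\Big)
\end{equation}
decreases strictly from $1$ to $-\infty$ on $[0,1)$. It has a unique zero $s_*$ in this interval, and no zero in $|s|<s_*$. We claim that \emph{the radius of convergence in $v=\mu/(2r^n)$ is}
\begin{equation}\label{e:vstar}
v_*=\frac{\sqrt{s_*}}{\Phi(s_*)^{n}}=\max_{0\leq s\leq1}\frac{\sqrt s}{\Phi(s)^{n}} .
\end{equation}

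With $t=-v^2$, the square of~\eqref{e:Sv} is
\begin{equation}\label{e:tree}
s=t\,\Phi(s)^{2n}.
\end{equation}
This is the equation that counts simply generated trees, and we follow its classical analysis~\cite{MM,FS}. The function $t(s)=s/\Phi^{2n}$ has derivative $\Psi/\Phi^{2n+1}$. It increases on $[0,s_*]$ to its maximum $t_*=v_*^2$.

Iterate~\eqref{e:tree} starting from $s=0$. The $j$-th iterate has non-negative Taylor coefficients, agrees with $s(t)$ through order $t^j$, and by induction is at most $s_*$ at $t=t_*$. So the series $s(t)$ has non-negative coefficients and converges at $t_*$, with sum at most $s_*$. The sum equals $s_*$, because $t(s)$ is injective on $[0,s_*]$.

For $|v|<v_*$ we thus have $|S|^2=|s|<s_*<1$. It follows that $S=v\Phi^n$ and $\varphi=\operatorname{arcsinh}S$ are analytic, and that $C$ and $\Psi$ do not vanish. Nor does $\Phi$ vanish, since~\eqref{e:tree} would then give $s=0$, where $\Phi=1$. All components in~\eqref{e:hharm} and~\eqref{e:goth} are therefore analytic for $|v|<v_*$.

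At $v=\pm iv_*$ the angle $\varphi$ is imaginary and $|h_0|=1$. If $h_0$ were analytic there, then $s=-(1-h_0)^2/(4h_0)$ would be analytic in $t$ at $t_*$. This contradicts $t'(s_*)=0$, and proves~\eqref{e:vstar}.

On the physical segment $0<v\leq v_*$ we have $\sinh\varphi<1$. Hence, wherever the series converges,
\begin{equation}\label{e:bound}
h_0>3-2\sqrt2,\qquad\text{that is}\qquad R^n>\frac{1+\sqrt2}{2}\,\mu .
\end{equation}
Evaluating $\Phi(1)$ with Gauss's formula, eq.~\eqref{e:vstar} also gives
\begin{equation}
\bigg(\frac{\Gamma\big(\frac{1-b}2\big)^2}{\sqrt\pi\,\Gamma\big(\frac12-b\big)}\bigg)^{n}<v_*<1 .
\end{equation}
Since $\Phi(1)=1+O(b^2)$, we have $\Phi^n=1+O(1/n)$ uniformly on $|s|\leq1$. Thus $v_*\to1$ and $S(v_*)\to1$ as $d\to\infty$. The constant in~\eqref{e:bound} is the best one that holds in all dimensions.

\subsection{The de Donder gauge}

Let $w_c$ be the radius of convergence in the de Donder gauge, which is positive by section~\ref{s:ren45}. We have no closed form for it. We can nevertheless locate it relative to the horizon, by comparing the solutions with positive and negative mass. In appendix~\ref{a:ineq} we prove that
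\begin{equation}\label{e:dDbound}
w_c\leq4,\qquad \inf_{0\leq w<w_c}h_0(w)>0 .
\end{equation}
So in this gauge too, \emph{for every $D\geq6$ there is a shell outside the horizon that the post-Minkowskian series does not cover.}

\section{Discussion}\label{s:disc}

The classical graviton emission amplitudes of a massive scalar are now determined at all loop orders in all dimensions, by a scalar recursion in the de Donder gauge and in closed form in the harmonic gauge. The divergences of the metric come from a single resonance, $kn=d$, between a power of the Newtonian potential and the residual coordinate change $R=r+c/r^{d-1}$. This is why one coupling with a simple pole removes them all. The infinitely many other couplings renormalise only contact terms.

The convergence down to the horizon found in~\cite{DL} does not persist in six and higher dimensions. In the harmonic gauge the obstruction is a pair of branch points at $v=\pm iv_*$, where $dr/dR=0$. They are absent in four dimensions because there $\Psi=(1-s)^{-1/2}$ has no zero. They are singularities of the coordinate map, and~\eqref{e:Sv} and~\eqref{e:hharm} continue the metric past $v_*$ along the real axis. Chen and Lee~\cite{CL} found that the $G_N$ expansion of the four-dimensional charged black hole also stops outside the horizon, but in the sub-extremal case regrouping it in powers of $1/r$ removes the gap. For the neutral black hole the two expansions are the same series.

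We have not determined the exact value of $w_c$ in the de Donder gauge, nor the exact domain of convergence of the logarithmic series in four and five dimensions. The extension to rotating sources in higher dimensions also remains open.

\appendix
\section{Comparison of the positive and negative mass solutions}\label{a:ineq}

We prove~\eqref{e:dDbound}. Here $0<b\leq\frac13$, $\theta=v\partial_v$ and $v_c=w_c/2$. By~\eqref{e:alg}, $h_1$ does not vanish for $|v|<v_c$. Thus $f$ is analytic in this disc and positive on the real axis, and $z$ has the sign of $v$.

Where $h_0>0$, define $h_0=e^{-2\varphi}$, $S=\sinh\varphi$ and $Z=\theta\varphi/S$. Then
\begin{equation}
P:=\frac pf=\theta\log z=e^{-\varphi}Z,\qquad z=2Se^{-\varphi},\qquad f^n=\frac{v\,e^\varphi}S,\qquad Z^2=1+\frac{h_2}{h_1}.
\end{equation}
Using $\cD f=(1-P)f$, eqs.~\eqref{e:ode} and~\eqref{e:NdD} give
\begin{equation}
n\theta P=P^2+nP-(n+1)A-\frac{nz}2\Big(\frac A{f^2}+\frac{P^2}A\Big).
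\end{equation}
For $v>0$ set $\varphi_\pm=\pm\varphi(\pm v)>0$, $S_\pm=\sinh\varphi_\pm$, $Z_\pm=Z(\pm v)$ and $\sigma_\pm=(S_\pm/v)^{2b}$. Let $\beta=2+2b$, so that $2<\beta\leq\frac83$. The equation becomes the system
\begin{equation}\label{e:Z}
\theta\varphi_\pm=Z_\pm S_\pm,\qquad
\theta Z_\pm=Z_\pm-e^{\mp\varphi_\pm}+b\,e^{\mp\varphi_\pm}(Z_\pm^2-1)\mp S_\pm e^{\mp\beta\varphi_\pm}\sigma_\pm .
\end{equation}
The lower sign holds on $(0,v_c)$. The upper sign holds on the largest interval $(0,v_1)\subset(0,v_c)$ on which $h_0>0$. For either sign,
\begin{equation}\label{e:aux}
\theta\log\frac Sv=Z\cosh\varphi-1,\qquad \theta\log\tanh\frac\varphi2=Z .
\end{equation}
Since $\varphi_\pm\sim v$ at the origin, $\sigma\geq1$ as long as $Z$ has stayed at least $1$.

By~\eqref{e:h2}, $Z_\pm=1+\frac{3n+4}{2(n-2)}\varphi_\pm^2+O(v^3)$, with $0<\frac{3n+4}{2(n-2)}\leq\frac{13}2$. Moreover the $w^3$ coefficient of $h_2/h_1$ is negative. Hence for small $v>0$
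\begin{equation}
1<Z_+<1+8\varphi_+^2,\qquad Z_->Z_+ .
\end{equation}
We extend these inequalities by examining the first point at which each could fail.

\paragraph{Step 1: $Z_->1$ on $(0,v_c)$.}
At a first point with $Z_-=1$ we would have $\theta Z_-\leq0$. But there $\sigma_-\geq1$, and~\eqref{e:Z} gives
\[
\theta Z_-\geq1-e^{\varphi_-}+S_-e^{2\varphi_-}=(e^{\varphi_-}-1)\Big(\frac{e^{\varphi_-}(e^{\varphi_-}+1)}2-1\Big)>0 .
\]
In particular $\varphi_-$ is increasing and $\sigma_-\geq1$ throughout.

\paragraph{Step 2: $1<Z_+<1+8\varphi_+^2$ as long as $\varphi_+<\varphi_0:=\frac12\log2$.}
Drop the subscript and put $\zeta=Z-1$. Up to a first point of failure, $\sigma\geq1$ and $0\leq\zeta\leq8\varphi^2$.

Suppose that $\zeta=8\varphi^2$ at that point. From $1-e^{-\varphi}\leq\varphi$ and $Se^{-\beta\varphi}\sigma\geq\varphi(1-\beta\varphi)$ we get
\[
\theta\zeta\leq\zeta+\tfrac13(2\zeta+\zeta^2)+\beta\varphi^2\leq2\zeta+\tfrac13\zeta^2<2\zeta(1+\zeta)\leq\theta(8\varphi^2).
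\]
This is impossible at a first contact from below.

Suppose instead that $\zeta=0$ at that point. Up to there, eq.~\eqref{e:aux} gives
\[
\frac{d}{d\varphi}\log\frac Sv=\tanh\frac\varphi2+\frac{\zeta}{ZS}\leq\frac{17}2\varphi .
\]
Hence $\log\sigma\leq\frac{17}6\varphi^2\leq\varphi$, because $\varphi_0<\frac6{17}$. Then
\[
\theta Z\geq1-e^{-\varphi}-Se^{-\varphi}=\tfrac12(1-e^{-\varphi})^2>0,
\]
which is impossible at a first contact from above. In particular $\sigma_+\geq1$ as long as $\varphi_+<\varphi_0$.

\paragraph{Step 3: $Z_->Z_+$ on $(0,v_1)$.}
Up to a first point of equality, eq.~\eqref{e:aux} gives $\varphi_->\varphi_+$. At that point the common value of $Z_\pm$ exceeds $1$ by step~1, so~\eqref{e:Z} gives
\begin{equation}\label{e:diff}
\theta(Z_--Z_+)>S_-e^{\beta\varphi_-}-e^{\varphi_-}+e^{-\varphi_+}+S_+e^{-\beta\varphi_+}\sigma_+ .
\end{equation}
If $\varphi_-\geq\varphi_0$, then $S_-e^{\beta\varphi_-}\geq2S_->e^{\varphi_-}-e^{-\varphi_+}$, and the right side of~\eqref{e:diff} is positive.

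If $\varphi_-<\varphi_0$, then $\varphi_+$ has stayed below $\varphi_0$, and $\sigma_+\geq1$ by step~2. The function $e^{\beta\varphi}\sinh\varphi-e^\varphi$ is increasing for $\varphi>0$, so replacing $\varphi_-$ by $\varphi_+$ lowers the right side of~\eqref{e:diff}. It is therefore at least $2S_+(\cosh\beta\varphi_+-1)>0$.

Both cases contradict $\theta(Z_--Z_+)\leq0$ at a first point of equality.

\paragraph{Conclusion.}
By step~1 and~\eqref{e:aux}, $v/2<\tanh(\varphi_-/2)<1$ on $(0,v_c)$. Thus $v_c\leq2$, which is $w_c\leq4$.

By step~3 and~\eqref{e:aux}, the ratio $\tanh(\varphi_+/2)/\tanh(\varphi_-/2)$ decreases strictly from $1$ on $(0,v_1)$. So $\tanh(\varphi_+/2)$ is bounded by a constant smaller than $1$, and $h_0=e^{-2\varphi_+}$ is bounded below by a positive constant. This forces $v_1=v_c$, and proves~\eqref{e:dDbound}.

\end{document}
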